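\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathscr A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

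\begin{document}

\title[Morse inequalities on singular domains]{Holomorphic Morse inequalities on singular domains and for constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Hermitian holomorphic line bundle on a complex manifold. Let $F$ be an $\R$-constructible complex with compact support, for instance the constant sheaf on a compact subanalytic set with arbitrary singularities. We impose condition $Z(q)$, with uniform constants, only at generic points of the conormal variety of $F$. We prove that the $q$-th cohomology of $F\otimes\cO(L^k)$ is then finite dimensional, and we establish the weak and strong holomorphic Morse inequalities. The bound is a single integral over the conormal variety. It reduces to Demailly's integral on a compact manifold and to Berman's on a smooth domain. Applications include embedded CR manifolds of any codimension and pseudoconcave domains with singular boundary.

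\medskip
\noindent{\sc Mathematics Subject Classification}: 32L10, 32F10, 32B20, 35A27.

\noindent{\sc Keywords}: holomorphic Morse inequalities, condition $Z(q)$, constructible sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Levi form of the boundary governs the cohomology of a domain in a complex manifold. By Andreotti--Grauert theory \cite{AG62} and Kohn's solution of the $\dbar$-Neumann problem \cite{FK72}, condition $Z(q)$ makes the cohomology in degree $q$ finite dimensional. For high powers of a line bundle, holomorphic Morse inequalities bound this dimension by a curvature integral. Demailly \cite{De85} proved them on compact manifolds, and Bismut \cite{Bi87} found a heat kernel proof. Berman \cite{Be05} discovered the boundary term for smooth domains satisfying $Z(q)$. Hsiao, Marinescu and Zhu \cite{HMZ26} recently derived it from the heat kernel of the $\dbar$-Neumann Laplacian. See \cite{MM07,LMW25} for $q$-convex and $q$-concave manifolds, and \cite{HM12,HZ23} for CR manifolds of hypersurface type.

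The boundary terms in these works come from a subelliptic estimate and a rescaling to a quadric. Neither tool is available at a singular boundary point. Microlocal sheaf theory gives local vanishing theorems along smooth submanifolds \cite{KS85} and on transversal dihedra \cite{Za95}, but these carry no bound on dimensions.

In this paper we remove the smoothness assumption from both the finiteness theorem and the Morse inequalities. The natural objects are constructible sheaves, which include closed and open subanalytic sets and real submanifolds of any codimension.

Let $X$ be a complex manifold of dimension $n$, let $(L,h)$ be a Hermitian holomorphic line bundle, and put $\Theta=c_1(L,h)$ and $\cO_k=\cO(L^k)$. Fix a real analytic structure on the smooth manifold $X$. It need not be the one given by the complex structure, so any compact smooth domain or submanifold can be made analytic. Let $F$ be a bounded $\R$-constructible complex of $\C$-vector spaces with compact support, and set
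\[
H^q(F,L^k)=H^q(X,F\otimes_\C\cO_k),\qquad h^q_k=\dim H^q(F,L^k).
\]
If $F=\C_K$ with $K$ compact, this is $H^q(K,\cO_k)$, the Dolbeault cohomology of germs of forms along $K$.

Choose a subanalytic $\mu$-stratification of $X$ adapted to $F$ \cite[Ch.~8]{KS90}. Let $\Lambda\subset T^*X$ be the union of the real conormal bundles $T_S^*X$ of the strata $S\subset\supp F$. Let $\Lambda^\circ$ consist of the covectors in $T^*_SX$ that are not limits of conormals to other strata. It has full measure in $\Lambda$. To $\zeta\in\Lambda^\circ$, based at $y\in S$, we attach the following data.

\begin{itemize}
\item The \emph{Morse multiplicities} $m_d(\zeta)=\dim H^d(R\Gamma_{\{f\ge0\}}F)_y$. Here $df(y)=-\zeta$, and $f|_S$ has a nondegenerate minimum with value $0$ at $y$. They do not depend on $f$ and are locally constant in $\zeta$ \cite{KS90,Sch03}.
\item The Hermitian form $Q_\zeta(w)=\Hess\rho(w,\overline w)$ on $\C T_yS$, where $\rho|_S=0$ and $d\rho(y)=\zeta$. Hessians are taken in a fixed finite holomorphic atlas. The restriction $\cL_\zeta$ of $Q_\zeta$ to $T_y^{1,0}S=\C T_yS\cap T^{1,0}_yX$ is the \emph{Levi form}.
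\end{itemize}

\begin{defin}[Condition $Z(q)$]\label{zq}
We say that $F$ satisfies $Z(q)$ if there are $\eps,A_0>0$ with the following property. For almost every unit covector $\zeta\in\Lambda^\circ$ and every $d$ with $m_d(\zeta)\ne0$, one of two conditions holds:
\begin{itemize}
\item[$(-)$] $\cL_\zeta$ has more than $q-d$ eigenvalues $\le-\eps$;
\item[$(+)$] $Q_\zeta(w)+A_0|w^{0,1}|^2-\eps|w|^2$ has fewer than $q-d$ negative eigenvalues.
\end{itemize}
\end{defin}

Condition $(+)$ is a uniform way of saying that $\cL_\zeta$ has fewer than $q-d$ nonpositive eigenvalues. For the closure of a smooth domain, $m_0=1$ on the outer conormals, and Definition~\ref{zq} is the usual condition $Z(q)$. Nothing is assumed at the singular points of $\Lambda$. The uniformity cannot be dropped; see Remark~\ref{sphere}.

Let $\alpha$ be the horizontal $1$-form on $T^*X$ with $(du)^*\alpha=d^cu$ for every function $u$, and put $\sigma=\pi^*\Theta+d\alpha$. Writing $\ind$ for the number of negative eigenvalues, define
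\begin{equation}\label{Iq}
I_q=\frac1{n!}\int_{\Lambda^\circ}m_{q-\ind(\Theta+\cL_\zeta)}(\zeta)\,|\sigma^n|,
\end{equation}
where the index is computed on $T^{1,0}S$.

\begin{thm}[Finiteness and weak Morse inequalities]\label{weak}
Suppose that $F$ satisfies $Z(q)$. Then $h^q_k<\infty$ for every $k\ge1$, the integral $I_q$ is finite, and
\[
h^q_k\le I_q\,k^n+o(k^n),\qquad k\to\infty.
\]
\end{thm}

\begin{thm}[Strong Morse inequalities]\label{strong}
If $F$ satisfies $Z(j)$ for all $j\le q$, then
\[
\sum_{j\le q}(-1)^{q-j}h^j_k\le k^n\sum_{j\le q}(-1)^{q-j}I_j+o(k^n).
\]
If $F$ satisfies $Z(j)$ for all $j\ge q$, the same inequality holds with both sums taken over $j\ge q$.
\end{thm}

For $X$ compact and $F=\C_X$, the set $\Lambda$ is the zero section and $I_q$ is Demailly's integral. For a smooth domain $\{\rho\le0\}$, we have $\sigma=\Theta+d(t\,d^c\rho)$ on the outer conormals $t\,d\rho$. They contribute the boundary term of \cite{Be05,HMZ26}, in the symplectic form already noticed by Berman. Those papers use forms smooth up to the boundary, whereas we use germs, which make sense on any compact set.

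We state two further cases.

\begin{cor}\label{CR}
Let $M\subset X$ be a compact smooth generic CR submanifold of CR dimension $m$ and arbitrary codimension. Suppose that for every nonzero conormal $\zeta$ the form $\cL_\zeta$ has at least $q+1$ negative or at least $m-q+1$ positive eigenvalues. Then
\[
\dim H^q(M,\cO_k)\le\frac{k^n}{n!}\int_{\{\zeta\in T^*_MX:\ \ind(\Theta+\cL_\zeta)=q\}}|\sigma^n|+o(k^n).
\]
\end{cor}

\begin{cor}\label{concave}
Let $\rho$ be real analytic and let $K=\{\rho\le0\}$ be compact; the value $0$ may be critical. Suppose that $dd^c\rho$ has at least $q+2$ negative eigenvalues on $\{\rho=0\}$. Then $\C_K$ satisfies $Z(j)$ for all $j\le q$. In particular, if $q\ge1$, then
\[
(I_0-I_1)k^n-o(k^n)\le\dim H^0(K,\cO_k)\le I_0k^n+o(k^n).
\]
\end{cor}

Here is the idea of the proof. We work with sequences of forms of prescribed exponential growth. Their cohomology groups carry a real-valued \emph{length}, which is additive in exact sequences. This makes the Morse inequalities a local problem. Over the smooth part of $\Lambda$ the length is controlled by Demailly's Weyl law. A count of boxes in phase space shows that the singular part contributes nothing. A negligible contribution is not enough for finiteness, so we use the Heisenberg group to show that a local cohomology group of length zero vanishes. This step replaces the subelliptic estimate.

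Several ingredients are borrowed. Lengths of torsion modules play a similar role for non-Archimedean volumes \cite{BGM}. The extra real variable and the integral transform in Section~\ref{s:thick} come from Tamarkin \cite{Ta18}. The vanishing argument adapts Joseph's proof of Bernstein's inequality for the Weyl algebra; see \cite[Ch.~9]{Co95}. The use of convex and concave weights goes back to \cite{AG62,Ho65}.

Section~\ref{s:prelim} sets up lengths and the sheaves that we use. Section~\ref{s:model} contains three local estimates. In Section~\ref{s:thick} we thicken $F$ and prove a local Morse inequality and a vanishing theorem. The main results and the corollaries are proved in Section~\ref{s:morse}.

\section{Preliminaries}\label{s:prelim}

\subsection{Standard notations}
We put $dd^c=\frac i\pi\partial\dbar$ and identify $dd^cu$ with the complex Hessian of $u$. For a complex of sheaves $\cG$, we write $H^q(\cG)$ for its hypercohomology. We use the estimates of \cite[Ch.~5]{KS90} for microsupports under submersions, proper direct images and noncharacteristic restrictions.

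The word \emph{definable} means globally subanalytic. Only compact parts of $X$ will matter. We refer to \cite{DM96} for cell decomposition, uniform finiteness and definable $C^2$ cutoff functions. The sheaf operations preserve definable families of constructible complexes \cite[Ch.~2]{Sch03}, and the stalks in such a family have bounded dimension.

\subsection{Lengths}
Fix a nonprincipal ultrafilter on $\mathbb N$. Limits in $i$ are taken along it, and sequences that agree on one of its members are identified. A \emph{scale} is a sequence of pairs of positive integers $(k_i,\lambda_i)$ with $\lambda_i\to\infty$, of one of two types:
\[
k_i=\lambda_i\quad(\kappa=1),\qquad\text{or}\qquad k_i/\lambda_i\to0\quad(\kappa=0).
\]
We usually omit the index $i$.

A \emph{row} in a sequence $H=(H_i)$ of Hilbert spaces is a sequence $u$ of row vectors with entries in $H_i$, whose number of entries is bounded by a power of $\lambda$. Zero entries may be appended. The \emph{exponent} of $u$ is $\lim\lambda^{-1}\log\|u\|$. Let $H^\circ$ be the space of rows of negative exponent.

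Sequences of matrices of polynomial size and exponent $\le0$ act on rows from the right. So do the scalars $\tau_c=e^{-c\lambda}$ for $c\ge0$. By a \emph{module} we mean a module for this action in which every element has polynomial size, that is, is fixed by an identity matrix of such a size. Elements of a module can then be juxtaposed. We write $N[\tau_c]$ for the kernel of $\tau_c$ on $N$, and we call $N$ \emph{torsion} if $N=\bigcup_cN[\tau_c]$.

For a sequence $A$ of square matrices with $\|A\|\le1$, put $v(A)=-\lim\lambda^{-n-1}\log|\det A|$. The \emph{length} of a module is
\[
\ell(N)=\sup_{u\in N}\ \inf\{v(A):uA=0\}\in[0,\infty].
\]

\begin{lem}\label{length}
Length is additive in short exact sequences. Moreover,
\[
\ell(H^\circ/\tau_cH^\circ)=c\lim\lambda^{-n}\dim H.
\]
\end{lem}

\begin{proof}
Let $N'\subset N$. If $uA\in N'$ and $(uA)B=0$, then $AB$ kills $u$ and $v(AB)=v(A)+v(B)$. Hence $\ell(N)\le\ell(N')+\ell(N/N')$.

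Conversely, let $u'\in N'$, $u''\in N$ and $(u',u'')A=0$. After multiplication on the right by a unitary matrix, $A$ is upper triangular, with diagonal blocks $A'$ and $A''$. Then $u'A'=0$, $u''A''\in N'$ and $v(A)=v(A')+v(A'')$. This gives the opposite inequality. It also shows that appending zeros does not change the infimum.

A row in $H^\circ$ is killed modulo $\tau_cH^\circ$ by the matrix equal to $1$ on its kernel and to $\tau_c$ on the orthogonal complement. This gives the upper bound. If $u$ is $\tau_\delta$ times an orthonormal row and $uA\in\tau_cH^\circ$, then $\|A\|\le e^{-(c-\delta)\lambda}$. This gives the lower bound.
\end{proof}

\subsection{Dolbeault complexes with growth}
Consider the complex of sheaves on $X$ generated by rows of $L^{k}$-valued $(0,\bullet)$-forms $u$ with $u,\dbar u\in L^2$. The exponent of a germ is the infimum of its exponents for the graph norms on small neighborhoods.

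Let $g$ be a continuous function on $X$, or on $X\times I$ for an interval $I$. We denote by $\sA_g$ the subcomplex of germs of exponent $<g$; in the second case we first pull back to $X\times I$. For the function $g(x,t)=t$ on $X\times\R$ we write simply $\sA$. On $X$ these are complexes of soft sheaves.

Multiplication by $\tau_c$ identifies $\sA_{g+c}$ with $\sA_g$, and $\sA_g=\bigcup_{\delta>0}\sA_{g-\delta}$. Cohomology with compact supports commutes with filtered limits. So for coefficients in $\sA_g$ or $\sA_{g_1}/\sA_{g_0}$,
\begin{equation}\label{div}
\text{every compactly supported class has the form $\tau_\delta u$ for some $\delta>0$.}
\end{equation}
Suppose that $g(x,s)$ increases with $s$. On a vertical line, each term of $\sA_g$ is then a filtered union of sums of constant sheaves on open upper half-lines. Therefore
\begin{equation}\label{bottom}
R\Gamma(\{x\}\times[s,s'],\sA_g)=(\sA_g)_{(x,s)}.
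\end{equation}

\subsection{Ascending complexes}
A complex $\cG$ on $X\times I$ is \emph{ascending} if every nonzero covector in its microsupport is a positive multiple of some $ds-\xi$ with $\xi\in T_x^*X$. These triples $(x,s,\xi)$ form the \emph{Legendrian} of $\cG$, and its projection to $X\times I$ is the \emph{front}. The complex is locally constant off its front. Vertical lines are noncharacteristic, and
\begin{equation}\label{top}
R\Gamma(\{x\}\times[s,s'],\cG)=\cG_{(x,s')}.
\end{equation}

An \emph{admissible pair} consists of definable $C^2$ functions $g_0\le g_1$ on $X\times I$, with $I$ open, such that $\partial_sg_j>0$ and $\supp(g_1-g_0)\cap\supp\cG$ is compact. We put $g_a=(1-a)g_0+ag_1$ and
\[
\cG[g_0,g_1]=Rp_!\big(\cG\otimes\C_{\{g_0(x,s)\le t<g_1(x,s)\}}\big)[1],\qquad p(x,s,t)=(x,t).
\]
By \eqref{top}, this is the cone of a morphism between the images of $\cG$ under the two maps $(x,s)\mapsto(x,g_j(x,s))$. It is therefore ascending, with compact support. Its Legendrian lies in the images of that of $\cG$ under the contact maps
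\begin{equation}\label{contact}
(x,s,\xi)\longmapsto(x,\,g_j,\,d_xg_j+\partial_sg_j\cdot\xi),\qquad j=0,1.
\end{equation}
Integrating first in $t$ and using \eqref{bottom}, we get
\begin{equation}\label{swap}
H^q(\cG[g_0,g_1]\otimes\sA)=H^q(\cG\otimes\sA_{g_1}/\sA_{g_0}).
\end{equation}
If $g_0\le g_1\le g_2$, then $\cG[g_0,g_2]$ is an extension of $\cG[g_1,g_2]$ by $\cG[g_0,g_1]$.

\section{Lengths of model complexes}\label{s:model}

\subsection{Regular weights}
Let $U\Subset X$ be open and let $E$ be a local system on $U$. If $\kappa=0$, assume that $L$ is trivial near $\overline U$. For continuous functions $\psi$ and $\chi\ge0$, set
\[
N^q(\psi,\chi)=H_c^q(U,E\otimes\sA_{\psi+\chi}/\sA_\psi).
\]
If $|\psi-\psi'|$ and $|\chi-\chi'|$ are at most $\delta/4$, then multiplication by $\tau_\delta$ on $N^q(\psi,\chi)$ factors through $N^q(\psi',\chi')$. By \eqref{div},
\begin{equation}\label{lsc}
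\ell N^q(\psi,\chi)\ \text{is lower semicontinuous under uniform convergence of $(\psi,\chi)$.}
\end{equation}

\begin{lem}\label{smooth}
Let $\psi,\chi$ be of class $C^{1,1}$, with $\chi$ compactly supported in $U$. Put $\omega_a=\kappa\Theta+dd^c(\psi+a\chi)$. Then
\[
\ell N^q(\psi,\chi)\le\frac{\rk E}{n!}\int_0^1\int_{\{\ind\omega_a=q\}}\chi\,|\omega_a^n|\,da .
\]
\end{lem}

\begin{proof}
We may shrink $U$ around $\supp\chi$. By mollification, \eqref{lsc} and dominated convergence, we may take $\psi$ and $\chi$ smooth. If $\kappa=0$, we may take $h$ flat, since this does not change exponents. Let $\|\cdot\|_a$ be the $L^2(U)$ norm with weight $e^{-2\lambda(\psi+a\chi)}$.

For a smooth domain $V\Subset U$, let $\mathcal N_{V,a}$ be the eigenvalue counting function of the corresponding Dirichlet Kodaira Laplacian on $(0,q)$-forms. Demailly's Weyl law (\cite{De85}, \cite[\S3.2.2]{MM07}) gives
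\begin{equation}\label{weyl}
\lim_{\eps\to0}\limsup_{\lambda\to\infty}\lambda^{-n}\mathcal N_{V,a}(\eps\lambda)\le\frac{\rk E}{n!}\int_{V\cap\{\ind\omega_a=q\}}|\omega_a^n|.
\end{equation}
By the Bochner formula and the diamagnetic inequality, $\lambda^{-n}\mathcal N_{V,a}(\lambda)$ is bounded uniformly in $a$.

Any class is represented by $\tau_\delta u$, where $\delta>0$ and $u$ is a row of $N$ forms with $\|uz\|_1\le|z|$ and $\|\dbar uz\|_0\le|z|$ for $z\in\C^N$. Define Hermitian forms on $\C^N$ by
\[
P_a(z)=|z|^2+\min_f\big(\|uz-\dbar f\|_a^2+\|f\|_1^2\big).
\]
They depend smoothly on $a$, and $P_1\le2$. Let $Z$ be the sum of the eigenspaces of $P_0$ with eigenvalue $>e^{\delta\lambda}$. Put $m=\dim Z$ and $Y=\log\det P_0|_Z$, so that $m\le Y/(\delta\lambda)$. Let $A$ be $P_0^{-1/2}$ on $Z$ and the identity on $Z^\perp$. Then $P_0(Az)\le e^{\delta\lambda}|z|^2$, so $A$ kills the class of $\tau_\delta u$. Also $v(A)=\frac12\lim\lambda^{-n-1}Y$.

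Let $w(z)=uz-\dbar f$ for the minimizing $f$. If $z_1,\dots,z_m$ is a $P_a$-orthonormal basis of $Z$, then
\[
-\frac d{da}\log\det P_a|_Z=2\lambda\sum_j\|\chi^{1/2}w(z_j)\|_a^2.
\]
The Euler equation is $\dbar^*_aw=e^{-2\lambda(1-a)\chi}f$. Hence $P_a(z)=1$ implies that $\|w\|_a$, $\|\dbar w\|_a$ and $\|\dbar_a^*w\|_a$ are all at most $1$.

Let $0\le\theta\le1$ be a cutoff function supported in $V$. The map $z\mapsto\theta w(z)$ is a contraction, and each $\theta w(z_j)$ has bounded energy. Splitting the Dirichlet spectrum at $\eps\lambda$, we find
\[
\sum_j\|\theta w(z_j)\|_a^2\le\mathcal N_{V,a}(\eps\lambda)+C_\theta m/(\eps\lambda).
\]
Now bound $\chi$ by $\eta\sum_{\nu\ge0}\theta_\nu^2$, where $\theta_\nu=1$ on $\{\chi>\nu\eta\}$ and $\theta_\nu$ is supported in a small neighborhood $V_\nu$ of the closure of this set. Integration in $a$ gives
\[
Y\le2\lambda\eta\sum_\nu\int_0^1\mathcal N_{V_\nu,a}(\eps\lambda)\,da+C_{\eps,\eta}\,m.
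\]
The last term is $o(Y)$. We let $\lambda\to\infty$, then $\eps\to0$, then $\eta\to0$, and apply \eqref{weyl}.
\end{proof}

\subsection{Complexes concentrated in a small box}
We work in a relatively compact real analytic chart of $X$.

\begin{lem}\label{box}
Consider a family of compactly supported ascending complexes $\cT$ on $\R^{2n}\times\R$ with stalks of bounded total dimension. Suppose that their Legendrians lie in a definable family of compact isotropic sets, each contained in a box
\[
|x-x_0|\le r,\qquad|\xi-\xi_0|\le r.
\]
Here $r$ is small and $(x_0,\xi_0)$ stays in a compact set. Then $\ell H^q(\cT\otimes\sA)\le Cr^{2n+2}$, with $C$ depending only on the family.
\end{lem}

\begin{proof}
Decompose the projection of the isotropic set into $C^1$ cells over which it has a $C^1$ section. On each cell $dt=\xi\cdot dx$. So the cell is the graph of a function $\psi$ with $|d(\psi-\xi_0\cdot x)|\le r$. By \cite{KP06}, the sets of a definable family split into boundedly many definable pieces on which the inner and Euclidean distances are uniformly comparable. On each piece $\psi-\xi_0\cdot x$ is therefore $Cr$-Lipschitz. We extend these functions by McShane's formula and sort them. This gives boundedly many functions $\psi_1\le\dots\le\psi_m$ on $\R^{2n}$, in a definable family and with the same Lipschitz bound, whose graphs cover the front.

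The complex $\cT$ is an iterated extension of its restrictions to the bands $\{\psi_j\le t<\psi_{j+1}\}$. By \eqref{top}, on such a band each cohomology sheaf is the pullback of a local system $E$ on $\{\psi_j<\psi_{j+1}\}$. Let $U$ be the union of the components on which $E\ne0$. Since $\cT$ has compact support, it vanishes on vertical lines that miss the front. So $U$ lies in the ball $|x-x_0|\le r$. The function $\chi=(\psi_{j+1}-\psi_j)1_U$ is $Cr$-Lipschitz, and hence $\chi\le Cr^2$. By \eqref{bottom}, the band contributes the modules $N^\bullet(\psi_j,\chi)$.

Apply the Lasry--Lions regularization \cite{LL86}, with a very small parameter, to $\psi_j$ and to $(\chi-\eps)_+$. The results are $C^{1,1}$, keep the Lipschitz bounds, and form a definable family. The second has compact support in $U$. By \eqref{lsc} and Lemma~\ref{smooth}, it remains to show that
\[
\int_{|x-x_0|\le r}|(\kappa\Theta+dd^cu)^n|\le Cr^{2n}
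\]
for $C^{1,1}$ functions $u$ in a definable family with $|du-\xi_0|\le Cr$. The integrand is bounded by a sum of minors of $\Hess u$, including the empty minor. Each minor is the Jacobian of a map formed by $2n$ of the components of $(x,du)$. This map takes values in a box of side $Cr$, and its fibers have boundedly many isolated points. The area formula gives the bound.
\end{proof}

\subsection{Length zero implies vanishing}

\begin{lem}\label{bern}
Let $\cT$ be an ascending complex on $X\times\R$ with compact support over a holomorphic coordinate ball. If $N=H^q(\cT\otimes\sA)$ has length zero, then $N=0$.
\end{lem}

\begin{proof}
We trivialize $L$ and shift $t$ by $\kappa$ times the local weight. We may then assume that $X=\C^n$ and that $(L,h)$ is trivial.

For $M$ large, the microsupport of $\cT$ lies in the polar of the cone $\gamma=\{t\ge M|x|\}$. The cut-off lemma \cite[Prop.~5.2.3]{KS90} gives $\cT*\C_\gamma\simeq\cT$, where $*$ denotes convolution. Let $B_r\subset\C^n\times\{0\}$ be the closed ball of radius $r$, and put
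\[
N_r=H^q((\cT*\C_{B_r})\otimes\sA)=H^q(\cT\otimes\sA^{(r)}).
\]
The stalk of $\sA^{(r)}$ at $(x,t)$ consists of the rows of exponent $<t$ defined near $x+B_r$. The inclusions $\gamma\subset\gamma+B_r\subset\gamma-(0,Mr)$ show that $\tau_{Mr}$ kills the kernel and the cokernel of $N_r\to N$.

Fix a small $\delta>0$ and put $p=\lfloor\delta^2\lambda\rfloor$. For $b=(b',b'')\in\Z^{2n}$ define
\[
(U_bf)(x)=e^{2\pi i\,b''\cdot x/\delta}f(x+\delta b'/p).
\]
These operators commute with $\dbar$, and $U_bU_a=e^{2\pi i\,a''\cdot b'/p}U_{a+b}$. Consider a linear combination of the $U_b$ with $|b|_\infty\le2p$ and bounded coefficients. After multiplication by $\tau_{C\delta}$, it maps $N_r$ to $N_{r-C\delta}$. We shall apply a bounded number of such maps, starting from a radius $r=O(\delta)$. Call a class \emph{small} if $\tau_{C\delta}$ kills it, for a constant $C$ independent of $\delta$. By the last paragraph, this notion does not depend on the radius.

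Take a class in $N$ and lift $\tau_{Mr}$ times this class to $u=(u_j)\in N_r$. For $s=1,2$, let $V_s$ have the orthonormal basis $e_{b,j}$ with $|b|_\infty\le sp$. Let $\tilde u$ be the row $(\tau_{C\delta}U_bu_j)$, indexed by the basis of $V_2$.

Since $\ell(N)=0$, for every $\eta>0$ the image of $\tilde u$ in $N$ is killed by some $A$ with $v(A)<\eta\delta$. At most $\eta\lambda^n$ singular values of $A$ are below $e^{-\delta\lambda}$. So there is a subspace $K\subset V_2$ of codimension at most $\eta\lambda^n$ on which $\tilde u$ is small.

An operator $P=\sum_{a\in[0,p)^{2n}}c_aU_a$ acts from $V_1$ to $V_2$ by the multiplication rule. Let $K'$ be the orthogonal complement of $K\cap V_1$ in $V_1$. The requirement $PK'\subset K$ imposes at most $\eta^2\lambda^{2n}$ linear conditions. For $\eta$ small this is less than $p^{2n}$. So there is such a $P$ with $|c_a|\le1$ for all $a$ and $c_{a_0}=1$ for some $a_0$.

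The class $P\tilde u$ is small on $K\cap V_1$, because $\tilde u$ is small there. It is small on $K'$, because $PK'\subset K$. So it is small on $V_1$. Finally, $U_bU_aU_b^{-1}=\chi_a(b)U_a$, where the $\chi_a$ are distinct characters of $(\Z/p)^{2n}$. Hence
\[
p^{-2n}\sum_{b\in[0,p)^{2n}}\overline{\chi_{a_0}(b)}\;U_{a_0}^{-1}U_b\,P\,U_b^{-1}=1,
\]
and $u$ is small. As $\delta$ is arbitrary, every $\tau_\eps$ with $\eps>0$ kills $N$. By \eqref{div}, $N=0$.
\end{proof}

\section{Local Morse inequalities for the thickened sheaf}\label{s:thick}

\subsection{The thickening}
Fix a real analytic Riemannian metric on $X$ and identify vectors with covectors. Put $D(x,y)=\frac12\operatorname{dist}(x,y)^2$. For a small $r_0>0$ and $s_0=r_0^2/2$, define
\[
\cF=Rp_*\big(F_y\otimes\C_{\{D(x,y)\le s\}}\big)\quad\text{on }X\times(-\infty,s_0),\qquad p(x,y,s)=(x,s).
\]
Its stalk at $(x,s)$ is the cohomology of $F$ on the ball $\{D(x,\cdot)\le s\}$. The estimate for proper direct images shows that $\cF$ is ascending. Its Legendrian lies in the image of $\Lambda$ under $\zeta\mapsto(\exp\zeta,\frac12|\zeta|^2,\Phi_1\zeta)$, where $\Phi_t$ is the geodesic flow.

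Consider $\exp$ on $\Lambda\cap\{|\zeta|\le r_0\}$. Call a point $x$ exceptional if its fiber contains a point outside $\Lambda^\circ$, a critical point, a covector of length $r_0$, or two covectors of equal length. Let $\Sigma$ be the closure of the set of exceptional points. Over $X\setminus\Sigma$, the map $\exp$ has finitely many local inverses $\zeta(x)$. We call the functions $\psi(x)=\frac12|\zeta(x)|^2$ the \emph{sheets}.

Two sheets that agree on an open set have the same differential, and so come from the same local inverse. It follows that $\Sigma$ is a nowhere dense definable set. Focal points are isolated on each normal geodesic, so $\exp$ is a local diffeomorphism almost everywhere on $\Lambda$. Therefore
\begin{equation}\label{null}
\exp^{-1}(\Sigma)\ \text{has measure zero in }\Lambda.
\end{equation}

For a sheet $\psi$, with $\zeta(x)$ based at $y\in S$, put $m_d(\psi)=m_d(\zeta(x))$. Let $\iota(\psi)$ be the Morse index of $D(x,\cdot)|_S$ at $y$. By stratified Morse theory \cite[Ch.~5]{Sch03}, over a ball in $X\setminus\Sigma$,
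\begin{equation}\label{sheets}
\cF\ \text{is an iterated extension of complexes }M_\psi\otimes\C_{\{s\ge\psi\}},\qquad\dim H^{d+\iota(\psi)}(M_\psi)=m_d(\psi).
\end{equation}
For a $C^2$ function $g(x,s)$, put $\omega_{g,\psi}=\kappa\Theta+dd^c\big(g(x,\psi(x))\big)$. Define a measure $\mu_g^q$ on $X\times(-\infty,s_0)$ by
\[
\int\chi\,d\mu_g^q=\frac1{n!}\int_{X\setminus\Sigma}\ \sum_\psi\chi(x,\psi(x))\;m_{q-\iota(\psi)-\ind\omega_{g,\psi}}(\psi)\;|\omega_{g,\psi}^n|.
\]
When this is written as an integral over $\Lambda$, the density is bounded in terms of the $C^2$ norm of $g$ and depends continuously on the $2$-jet of $g$.

\subsection{The local inequality}

\begin{prop}\label{local}
For every admissible pair and every $q$,
\[
\ell H^q(\cF\otimes\sA_{g_1}/\sA_{g_0})\le\int_0^1\int(g_1-g_0)\,d\mu^q_{g_a}\,da.
\]
\end{prop}

\begin{proof}
Put $\chi=g_1-g_0$. Choose a definable family of $C^2$ cutoff functions $\theta_\eta$ on $X$, equal to $1$ near $\Sigma$, whose supports shrink to $\Sigma$ as $\eta\to0$. Fix $\eta$ and divide $[0,1]$ into intervals of length $c=r^2$.

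We pass from $g_a$ to $g_{a+c}$ by adding first $c\theta_\eta\chi$ and then $c(1-\theta_\eta)\chi$. Each increment is split further by a partition of unity on $X$. All intermediate weights have the form $g_0+b(x)\chi$ with $0\le b\le1$, so consecutive ones form admissible pairs. By Lemma~\ref{length}, it suffices to add up the lengths for these pairs.

\emph{Step 1: the regular part.} Split $1-\theta_\eta$ into pieces supported in balls disjoint from $\Sigma$, independently of $c$. By \eqref{sheets} and \eqref{bottom}, Lemma~\ref{smooth} applies to each sheet. As $c\to0$, the resulting Riemann sums converge to $\int_0^1\int(1-\theta_\eta)\chi\,d\mu_{g_a}^q\,da$.

\emph{Step 2: localization in $x$.} Split $\theta_\eta$ by a fixed partition of unity subordinate to charts. In each chart, split again by the products of cubic $B$-splines on a grid of mesh $r$. Let $g\le g'$ be one of the resulting pairs and put $\cT=\cF[g,g']$. This complex lives over a box of side $Cr$. When $r$ is small in terms of $\eta$, the weights $g$ and $g'$ are within $Cr$ of $g_a$ in $C^1$. Here and below, $C$ is independent of $\eta$, $r$ and $a$.

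Take $c'=c\sup\chi$. By \eqref{swap}, $\tau_{c'}$ kills $H^q(\cT\otimes\sA)$. This module therefore embeds in $H^q(\cT[t,t+c']\otimes\sA)$.

\emph{Step 3: localization in $\xi$.} For a compactly supported ascending complex on $\R^{2n}\times\R$, put
\[
\mathsf R\cT=Rp_!\,\beta^{-1}\cT,\qquad\beta(x,\xi,t)=(x,t+x\cdot\xi),\qquad p(x,\xi,t)=(\xi,t).
\]
The microsupport estimates show that $\mathsf R\cT$ is ascending. Its Legendrian lies in the image of that of $\cT$ under $(x,t,\xi)\mapsto(\xi,t-x\cdot\xi,-x)$. So $\mathsf R\cT$ has compact support and lives over the set of slopes $\xi$ of $\cT$.

The same transform with the opposite sign, shifted by $2n$, is inverse to $\mathsf R$. Indeed, in the composition the integral over $\xi$ vanishes off the diagonal, because $\cT$ has no cohomology on vertical lines.

The transform commutes with the operation $[t,t+c']$. Split the constant $c'$ by $B$-splines of mesh $r$ in $\xi$, and transform back. This writes $\cT[t,t+c']$ as an iterated extension of complexes
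\[
\cT_\nu=\mathsf R^{-1}\big((\mathsf R\cT)[t+b_{\nu-1}(\xi),\,t+b_\nu(\xi)]\big).
\]
Here $|db_\nu|\le Cr$, and $b_\nu-b_{\nu-1}$ is supported in a box of side $Cr$. By \eqref{contact}, the Legendrian of $\cT_\nu$ lies in a box of side $Cr$ in $(x,\xi)$. Also $\cT_\nu=0$ unless the $\xi$-box contains a slope of $\cT$.

Near any one box, a partial sum of $B$-splines follows one of finitely many patterns. So all the complexes $\cT_\nu$, for all $\eta$, $r$ and $a$, belong to one definable family. Their Legendrians lie in images of $\Lambda$ under a definable family of the contact maps described above. Lemma~\ref{box} gives $\ell H^q(\cT_\nu\otimes\sA)\le Cr^{2n+2}$.

\emph{Step 4: counting.} Let $\Lambda_\eta=\exp^{-1}(\supp\theta_\eta)$, a compact definable set of dimension at most $2n$. The boxes with $\cT_\nu\ne0$ lie within $Cr$ of a Lipschitz image of $\Lambda_\eta$. For each $a$ there are therefore at most $Cr^{-2n}(\operatorname{vol}\Lambda_\eta+o(1))$ of them. There are $r^{-2}$ values of $a$. So the singular part contributes at most $C\operatorname{vol}\Lambda_\eta+o(1)$ as $r\to0$. By \eqref{null}, $\operatorname{vol}\Lambda_\eta\to0$ as $\eta\to0$.
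\end{proof}

\begin{cor}\label{vanish}
Let $(g_0,g_1)$ be admissible. Suppose that $\mu_g^q$ vanishes on $\supp(g_1-g_0)$ for all $g$ in a $C^2$ neighborhood of the segment $(g_a)$. Then $H^q(\cF\otimes\sA_{g_1}/\sA_{g_0})=0$.
\end{cor}

\begin{proof}
Go from $g_0$ to $g_1$ inside this neighborhood, by finitely many increments supported over coordinate balls. For each increment, $H^q$ has length zero by Proposition~\ref{local}. It vanishes by \eqref{swap} and Lemma~\ref{bern}.
\end{proof}

\subsection{Levi forms of the sheets}
We now use condition $Z(q)$. For a sheet $\psi>0$, an integer $d$ with $m_d(\psi)\ne0$, and a Hermitian form $E$, put
\[
\nu(\beta)=d+\iota(\psi)+\ind\big(dd^c\psi+\beta\,d\psi\wedge d^c\psi+E\big),\qquad\beta\in\R.
\]

\begin{lem}\label{index}
Suppose that $Z(q)$ holds and that $r_0$ is small. There are $\eps_0>0$ and a positive integer $C_0$ such that, almost everywhere and whenever $|E|\le\eps_0\sqrt\psi$:
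\begin{enumerate}
\item[(i)] $\nu(\beta)\ne q$ for $\beta\ge0$;
\item[(ii)] $\nu(\beta)\ne q+1$ for $\beta\le-C_0/\psi$;
\item[(iii)] $\nu(\beta)\ne q$ for all $\beta$, if $Z(q-1)$ also holds.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\zeta(x)=r\xi$ with $|\xi|=1$, and use one holomorphic chart for $x$ and $y$. Then $d_yD=-r\xi$ and $d_xD=r\xi+O(r^2)$. On $T_x^{1,0}X\oplus\C T_yS$ consider the Hermitian form
\[
\mathcal H(v,w)=\Hess D(v,w)+rQ_\xi(w)+\beta|d_xD(v)|^2+E(v),
\]
where $\Hess D(v,w)$ is the Hermitian extension of the Hessian, evaluated on the vector $(v,w)$. The first two terms give the Hessian of $D|_{X\times S}$. The Hessian of $\psi$ is its Schur complement with respect to $w$. Hence $\nu(\beta)=d+\ind\mathcal H$. Since $D$ vanishes to second order on the diagonal,
\begin{equation}\label{hess}
C^{-1}|v-w|^2-Cr^2|w|^2\le\Hess D(v,w)\le C|v-w|^2+Cr^2|w|^2.
\end{equation}

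Suppose that $(+)$ holds. We have $|v-w|\ge|w^{0,1}|$. So for $\beta\ge0$, and $r$ and $\eps_0$ small,
\[
\mathcal H(v,w)\ge r\big(Q_\xi(w)+A_0|w^{0,1}|^2-\eps|w|^2\big).
\]
Thus $\nu(\beta)\le q-1$ for $\beta\ge0$. The term containing $\beta$ has rank one, so $\nu(\beta)\le q$ for all $\beta$.

Suppose that $(-)$ holds. Take $P\subset T_y^{1,0}S$ with $\dim P>q-d$ on which $Q_\xi\le-\eps$. Choose a bounded $v_0\in T^{1,0}_xX$ with $d_xD(v_0)=r$. For $w\in P$, put $\hat w=w-r^{-1}d_xD(w)v_0$. Then $d_xD(\hat w)=0$ and $|\hat w-w|\le Cr|w|$. Therefore, for $z\in\C$,
\[
\mathcal H(\hat w+zv_0,w)\le(C+\beta r^2)|z|^2-\tfrac12\eps r|w|^2.
\]
Thus $\nu(\beta)\ge q+1$ for all $\beta$, and $\nu(\beta)\ge q+2$ when $\beta r^2<-C$. This proves (i) and (ii).

For (iii), only case $(+)$ of $Z(q)$ needs attention. There $\nu(0)\le q-1$, which excludes case $(-)$ of $Z(q-1)$. Case $(+)$ of $Z(q-1)$ then gives $\nu(\beta)\le q-1$ for all $\beta$.
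\end{proof}

For an increasing weight $g(s)$ we have
\[
\omega_{g,\psi}=g'\cdot\big(dd^c\psi+(g''/g')\,d\psi\wedge d^c\psi+\kappa\Theta/g'\big).
\]
So Lemma~\ref{index} applies with $\beta=g''/g'$ wherever $g'\sqrt{2s}>\kappa C_1$, for a suitable constant $C_1$. On compact subsets of this region it also applies to $C^2$-small perturbations $g+e(x,s)$. They replace $g'$ by $g'+\partial_se$ and add a small term to $E$.

\begin{lem}\label{limit}
Suppose that $Z(q)$ holds and $\kappa=1$. Let $I_{q,R}$ be the mass of $\mu^q_g$ for the weight $g=Rs$. Then $I_q<\infty$, and $I_{q,R}\to I_q$ as $R\to\infty$.
\end{lem}

\begin{proof}
Parametrize the sheets by $x=\exp(\zeta/R)$, so that $R\,d\psi(x)=\Phi_{1/R}\zeta$. By Lemma~\ref{index}(i), only $|\zeta|\le C_1$ contributes. Therefore
\[
I_{q,R}=\frac1{n!}\int_{\Lambda^\circ\cap\{|\zeta|\le C_1\}}m_{q-i_R(\zeta)}(\zeta)\,|\Phi_{1/R}^*\sigma^n|,
\]
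where $i_R(\zeta)$ is the index of $\Theta(v)+R\Hess D(v,w)+Q_\zeta(w)$.

Write $S=\{\rho_1=\dots=\rho_c=0\}$ and $\zeta=\sum t_j\,d\rho_j$. On $T^*_SX$ we have
\[
\sigma=\Theta+\sum t_j\,dd^c\rho_j+\sum dt_j\wedge d^c\rho_j.
\]
If $\sigma^n\ne0$ at $\zeta$, it follows that $\Theta+\cL_\zeta$ is nondegenerate on $T^{1,0}S$. By \eqref{hess}, $i_R(\zeta)$ then equals its index for large $R$. In particular, the integrand of \eqref{Iq} vanishes almost everywhere on $\{|\zeta|>C_1\}$. Bounded parts of $\Lambda$ have finite volume, so dominated convergence applies.
\end{proof}

\section{Finiteness and Morse inequalities}\label{s:morse}

\subsection{Hilbert models}
For an interval $J$, put $\cF_J=\cF\otimes\C_{X\times J}$, and write $\cF_{\le b}$ for $J=(-\infty,b]$. For $0\le a<b<s_0$, let $F_b$ and $G_{a,b}$ be the direct images on $X$ of $\cF_{\le b}$ and $\cF_{(a,b]}$. By \eqref{top}, $F_b=\cF|_{s=b}$; in particular $F_0=F$. There is a distinguished triangle
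\begin{equation}\label{triangle}
G_{a,b}\longrightarrow F_b\longrightarrow F_a\xrightarrow{\ +1\ }.
\end{equation}
Cohomology commutes with filtered limits on compact sets. So, for any coefficients, a class of $\cF_{\le b}$ comes from some $\cF_{\le b+\eta}$, and a class of $\cF_{(a,b]}$ comes from some $\cF_{(a+\eta,b+\eta]}$. We refer to this as \emph{tautness}.

A \emph{model} is a bounded complex $P$ of finite sums of sheaves $\C_Z$, with $Z$ compact, whose differentials are matrices of multiples of restriction maps. Every compactly supported constructible complex has a model built on the closed simplices of an arbitrarily fine triangulation \cite[Ch.~8]{KS90}.

Replace each $\C_Z$ by the $L^2$ Dolbeault complex of $L^k$ on the $\eps$-neighborhood of $Z$, with the graph norm. The total complex is a Hilbert complex $B_\eps(P)$. Its direct limit as $\eps\to0$ computes $H^\bullet(P\otimes\cO_k)$. In the same way, the rows of exponent $<t$ compute $H^\bullet(P\otimes\sA_t)$, for a constant $t$.

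\begin{lem}\label{margin}
Let $0\le a<b<s_0$. For $r$ in an open interval, the morphism $F_b\to F_a$ factors through models $P^r$ built on Stein compacts that increase strictly with $r$. Consequently, the induced map on cohomology with coefficients in $\cO_k$ factors through a Hilbert complex $B=B_\eps(P^r)$. With coefficients in $\sA_t$, it factors through the rows in $B$ of exponent $<t$.
\end{lem}

We say that such a $B$ \emph{lies between $b$ and $a$}.

\begin{proof}
Take a simplicial model $P$ of $F$ with small mesh, and a point $y_\Delta$ in each simplex $\Delta$. Let $\Omega_\Delta^r$ be the intersection of the closed balls of radius $r$ centered at the $y_{\Delta'}$ with $\Delta'\supset\Delta$. Small balls are strictly pseudoconvex, so these are Stein compacts. They increase with $\Delta$. Replacing $\Delta$ by $\Omega_\Delta^r$ in $P$ therefore gives a model $P^r$. For $r$ in a suitable subinterval of $(\sqrt{2a},\sqrt{2b})$,
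\[
\{(x,y):y\in\Delta,\ D\le a\}\subset\Omega^r_\Delta\times\Delta\subset\{(x,y):y\in\Delta,\ D\le b\}.
\]
These inclusions give morphisms of complexes on $X\times X$, whose direct images are $F_b\to P^r\to F_a$. Finally, the $\eps$-neighborhood of $\Omega_\Delta^r$ lies in $\Omega_\Delta^{r+\eps}$.
\end{proof}

\subsection{Extension across a collar}

\begin{prop}\label{collar}
Suppose that $Z(q)$ holds. Let $P$ be a model of $G=G_{a,b}$ and let $\eps>0$. There are $\eps',C>0$ such that, for every $k\ge1$, every $(q+1)$-cocycle $f$ of $B_\eps(P)$ can be written as $f=dv$ in $B_{\eps'}(P)$, with $\|v\|\le e^{Ck}\|f\|$.

In particular, $H^{q+1}(G\otimes\cO_k)=0$, and $H^{q+1}(G\otimes\sA_0)$ is torsion when $\kappa=1$.
\end{prop}

\begin{proof}
\emph{Step 1.} For any scale with $\kappa=0$, we claim:
\begin{enumerate}
\item[(a)] every class in $H^{q+1}(G\otimes\sA_0)$ dies in $H^{q+1}(G\otimes\sA_1/\sA_{-1})$;
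\item[(b)] every class in $H^q(G\otimes\sA_5/\sA_{-1/3})$ dies in $H^q(G\otimes\sA_t/\sA_{-1/4})$ for some $t$.
\end{enumerate}
By tautness, the class comes from $\cF_{(a_1,b_1]}$ with $a<a_1<b<b_1$. Fix $a_0\in(a,a_1)$.

For (a), choose increasing affine functions $l_1,l_2,l_3$ of the variable $-s^{-2C_0}$ on $[a_0,b_1]$ as follows. The function $l_3$ takes values in $(0,1)$. Next, $l_2<-1$ at $b$ and $l_2>l_3$ at $b_1$. Finally, $l_1<l_2$ at $a_0$ and $l_1>l_3$ on $[a_1,b_1]$. Put
\[
g_0=\min(l_1,l_2,l_3),\qquad g_1=\min(l_1,l_3),
\]
and smooth both by convolution with a narrow $B$-spline in that variable. This is an admissible pair on $(a_0,b_1)$, and $g''/g'\le-2C_0/s$ along the segment joining $g_0$ to $g_1$. By Lemma~\ref{index}(ii) and Corollary~\ref{vanish},
\[
H^{q+1}(\cF_{(a_0,b_1]}\otimes\sA_{g_1}/\sA_{g_0})=0.
\]
We have $g_1>0$ on $[a_1,b_1]$, while $g_1<1$ and $g_0<-1$ on $[a_0,b]$. So the image of our class factors through this group.

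For (b), choose increasing affine functions of $s$. The function $l_1$ takes values in $(-\frac13,-\frac14)$. Next, $l_2<l_1$ at $a_0$ and $l_2>5$ at $a_1$. Finally, $l_3<l_1$ on $[a_0,b]$ and $l_3>l_2$ at $b_1$. Smooth the convex functions
\[
g_0=\max(l_1,l_3),\qquad g_1=\max(l_1,l_2,l_3).
\]
The image of our class factors through $H^q(\cF_{(a_0,b_1]}\otimes\sA_{g_1}/\sA_{g_0})$. This group vanishes by Lemma~\ref{index}(i) and Corollary~\ref{vanish}.

\emph{Step 2.} There are $\eps_1,\eps'>0$ and an integer $C$ such that the following holds for all integers $k\ge1$ and $\lambda\ge Ck$.
\begin{enumerate}
\item[(a$'$)] A $(q+1)$-cocycle $f$ of norm $1$ in $B_\eps(P)$ equals $dv+w$ in $B_{\eps_1}(P)$, with $\|v\|\le e^{2\lambda}$ and $\|w\|\le e^{-\lambda/2}$.
\item[(b$'$)] A $q$-cochain $u$ of $B_{\eps_1}(P)$ with $\|u\|\le2e^{4\lambda}$ and $\|du\|\le2e^{-\lambda/2}$ equals $dy+z$ in $B_{\eps'}(P)$, with $\|z\|\le e^{-\lambda/4}$.
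\end{enumerate}
Suppose that (a$'$) fails for $\eps_1=1/i$ and $C=i$, for every large $i$. The counterexamples define a scale with $\kappa=0$, and the sequence $\tau_{1/4}f$ contradicts (a). In the same way, (b) implies (b$'$).

\emph{Step 3.} Apply (a$'$) with $\lambda=2^mCk$ to get $f=dv_m+w_m$, for $m\ge0$. Then (b$'$) gives $v_{m+1}-v_m=dy_m+z_m$ with $\sum\|z_m\|$ bounded. The cochain $v=v_0+\sum z_m$ satisfies $dv=f$ and the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{weak}}
Fix $b\in(0,s_0)$ and put $H_k=H^q(F,L^k)$. By \eqref{triangle} and Proposition~\ref{collar}, the map $H^q(F_b,L^k)\to H_k$ is onto.

\emph{Finiteness.} Apply Lemma~\ref{margin} with $a=0$ and two radii $r_1<r_2$. Let $Z_j$ be the Banach space of $q$-cocycles of $P^{r_j}$ formed with bounded holomorphic sections on the interiors of the Stein compacts. Both spaces map onto $H_k$, and the restriction $Z_2\to Z_1$ is compact.

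The kernel of $Z_1\to H_k$ is the increasing union of the subspaces $K_m$ of cocycles that are exact in $B_{1/m}(P)$. Each $K_m$ is the range of a bounded operator on a Banach space. By Baire's theorem, $Z_1=K_m+\operatorname{im}Z_2$ for some $m$. By Schwartz's theorem on compact perturbations of surjections, $K_m$ has finite codimension. Hence $\dim H_k<\infty$.

Now let $B$ lie between $b$ and $0$. Its $q$-cocycles map onto $H_k$. The kernel has finite codimension and is again a countable increasing union of operator ranges. By Baire's theorem and the open mapping theorem, it is closed. We give $H_k$ the quotient norm.

\emph{The length bound.} From now on $\kappa=1$ and $R$ is large. Set
\[
W^j=W^j(b)=H^j(\cF_{\le b}\otimes\sA_{Rs}),\qquad V_c^j=H^j(\cF_{\le b}\otimes\sA_{Rs+c}/\sA_{Rs}).
\]
There are exact sequences
\begin{equation}\label{bock}
0\to W^j/\tau_cW^j\to V_c^j\to W^{j+1}[\tau_c]\to0.
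\end{equation}
By tautness, a class in $V_c^q$ extends to $s\le b+\eta$. Choose an admissible pair of convex functions $g_0(s)\le g_1(s)$ that equal $Rs$ and $Rs+c$ for $s\le b$ and agree near $b+\eta$. The class is then the restriction of a class in $H^q(\cF_{\le b+\eta}\otimes\sA_{g_1}/\sA_{g_0})$. By Lemma~\ref{index}(i), $\mu^q_{g_a}$ vanishes on $s\ge b$. Proposition~\ref{local} gives
\begin{equation}\label{upper}
\ell(V_c^q)\le c\,I_{q,R}\qquad\text{for all }c>0.
\end{equation}

\emph{From length to dimension.} Restriction to $s=0$ maps $W^q$ onto a module $J$ of rows in $H=(H_k)$. Since $Rs\le Rb$, Lemma~\ref{margin} gives $\tau_{Rb}J\subset H^\circ$.

Let $H'_k\subset H_k$ be a subspace of dimension $d_k=\min(h_k^q,k^{n+1})$, and let $u$ be the row formed by an orthonormal basis of it. Then $\tau_1u$ comes from $H^q(F\otimes\sA_0)$. By Proposition~\ref{collar}, some multiple $\tau_Cu$ lifts to $H^q(F_b\otimes\sA_0)$, which maps to $W^q$. So $\tau_C(H')^\circ\subset J$. For $c>0$ and a large integer $m$, Lemma~\ref{length} now gives
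\[
m\,\ell(W^q/\tau_cW^q)\ge\ell(J/\tau_{mc}J)\ge(mc-C-Rb)\lim k^{-n}d_k.
\]
Let $m\to\infty$. By \eqref{bock} and \eqref{upper}, $\lim k^{-n}d_k$ is finite, so $d_k=h^q_k$. With $\hat h^q=\lim k^{-n}h_k^q$, we obtain
\begin{equation}\label{rank}
c\,\hat h^q\le\ell(W^q/\tau_cW^q)\le c\,I_{q,R}.
\end{equation}
The sequence $(k_i)$ is arbitrary. Letting $R\to\infty$ and using Lemma~\ref{limit} completes the proof.\qed

\subsection{Proof of Theorem \ref{strong}}
We first show that \eqref{upper} is asymptotically an equality.

\begin{lem}\label{lower}
If $Z(q-1)$ and $Z(q)$ hold, then $\ell(V_c^q)=c\,I_{q,R}+o(c)$ as $c\to0$.
\end{lem}

\begin{proof}
Let $\varphi$ be smooth, and suppose that $\omega=\Theta+dd^c\varphi$ is nondegenerate of index $j$ at a point. We claim that, for a $C^2$ function $0\le\chi\le1$ supported close to this point and for trivial $E$,
\begin{equation}\label{torus}
\ell N^j(\varphi,c\chi)\ge\frac c{n!}\int\chi\,|\omega^n|-o(c).
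\end{equation}
Let $Y$ be a product of $n$ elliptic curves. Let $L'$ be an exterior product of line bundles of degrees $\pm1$, with $j$ negative factors. Normalize the quadratic part of the local weight of $he^{-2\varphi}$ and cut off the Taylor remainder. This identifies $(L,he^{-2\varphi})$ near the point with a piece of $L'$, for a metric on $L'$ whose curvature $\omega$ is nondegenerate of index $j$ everywhere.

We have $\dim H^j(Y,(L')^k)=k^n\int_Y|\omega^n|/n!$. By Lemma~\ref{length},
\[
\ell H^j(Y,\sA_c/\sA_0)\ge\frac c{n!}\int_Y|\omega^n|.
\]
By Lemma~\ref{smooth},
\[
\ell H^j(Y,\sA_c/\sA_{c\chi})\le\frac c{n!}\int_Y(1-\chi)|\omega^n|+o(c).
\]
The long exact sequence gives \eqref{torus}.

Now let $0\le\chi(x,s)\le1$ be a finite sum of definable $C^2$ bumps with small disjoint supports in $s<b$. We center each bump at a point of a sheet where $\omega_{Rs,\psi}$ is nondegenerate. Put $g=Rs+c\chi$. By \eqref{sheets} and \eqref{torus},
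\[
\ell H^q(\cF\otimes\sA_g/\sA_{Rs})\ge c\int\chi\,d\mu_{Rs}^q-o(c).
\]
The proof of \eqref{upper}, in degree $q-1$ and with $g$ in place of $Rs$, gives
\[
\ell H^{q-1}(\cF_{\le b}\otimes\sA_{Rs+c}/\sA_g)\le c\int(1-\chi)\,d\mu_{Rs}^{q-1}+o(c).
\]
The length of $V_c^q$ is at least the difference of the two left-hand sides. We can choose $\chi$ so that $\int(1-\chi)\,d(\mu^q_{Rs}+\mu_{Rs}^{q-1})$ is arbitrarily small. Together with \eqref{upper}, this proves the lemma.
\end{proof}

Fix $c>0$. When both terms are finite, put $e(N)=\ell(N/\tau_cN)-\ell(N[\tau_c])$. By the snake lemma, $e$ is additive and vanishes on modules of finite length. If $N$ is torsion and $N[\tau_c]$ has finite length, then $N$ is the union of the modules $N[\tau_a]$, which have finite length. Hence $e(N)\le0$, with equality if a single $\tau_a$ kills $N$.

\begin{lem}\label{herbrand}
If $Z(j-1)$ and $Z(j)$ hold, then $e(W^j)\le c\,\hat h^j$. Equality holds if $Z(j-2)$ holds as well.
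\end{lem}

\begin{proof}
By \eqref{bock} and \eqref{upper}, $e(W^j)$ is defined. Fix $0<b'<b<b''<s_0$. For $b'\le a<a'<s_0$, put $M^i=H^i(\cF_{(a,a']}\otimes\sA_{Rs})$.

If $Z(i-1)$ holds, then $M^i$ is torsion by Proposition~\ref{collar}. We claim that $M^i=0$ if $Z(i-2)$ holds too. It suffices to show that $H^{i-1}(\cF_{(a,a']}\otimes\sA_{Rs+1}/\sA_{Rs})$ vanishes, since this group maps onto $M^i[\tau_1]$. Any class in it comes from some $(a+\eta,a'+\eta]$. Take a pair $g_0\le g_1$ for which $g_1-Rs$ increases from $0$ to $1$ inside $(a,a+\eta)$, and $g_0-Rs$ does so inside $(a',a'+\eta)$. The class factors through $H^{i-1}(\cF\otimes\sA_{g_1}/\sA_{g_0})$. This group vanishes by Lemma~\ref{index}(iii) and Corollary~\ref{vanish}.

It follows that $W^j(b'')\to W^j(b)$ is onto. The kernel of $W^j(b)\to W^j(b')$ is torsion, and it is zero under $Z(j-2)$.

Let $B''$ lie between $b''$ and $b$, and let $B'$ lie between $b$ and $b'$. Build both from the same simplicial model, so that $B''$ restricts to $B'$. Multiply the norm of $B'$ by $e^{-kRb}$. Since $0\le Rs\le Rb$ on the support of $\cF_{\le b}$, we get maps
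\[
H^j((B'')^\circ)\longrightarrow W^j\longrightarrow H^j((B')^\circ).
\]
Let $K$ and $\overline W$ be the kernel and the image of the second map, and let $N\subset\overline W$ be the image of the composition.

The module $\tau_{Rb}K$ dies in $W^j(b')$. So $K$ is torsion, and $\tau_{Rb}$ kills it under $Z(j-2)$. Hence $e(W^j)\le e(\overline W)$, with equality under $Z(j-2)$. The surjectivity of $W^j(b'')\to W^j$ gives $\tau_{Rb''}\overline W\subset N$, so $e(\overline W)=e(N)$.

It remains to show that $e(N)=c\,\hat h^j$. Let $Z$ be the Hilbert space of $j$-cocycles of $B''$, and let $Z_0\subset Z$ consist of those that are exact in $B'$. By Proposition~\ref{collar} in degrees $j-1$ and $j$, the restriction maps between the groups $H^j(F_a,L^k)$ are isomorphisms. So $Z_0$ has codimension $h_k^j$. It is an operator range, hence closed.

On $Z_0$ consider the equivalent norm given by $\|z\|_*^2=\|z\|^2+\min\{\|v\|^2:v\in B',\ dv=z\}$. There is an invertible operator $0<T\le1$ on $Z_0$ with $\|Tz\|_*=\|z\|$. Then
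\[
N=(Z_0^\perp)^\circ\oplus N_0,\qquad N_0=Z_0^\circ/TZ_0^\circ.
\]
The first summand has $e=c\,\hat h^j$ by Lemma~\ref{length}. For the second, the functional calculus gives
\[
N_0/\tau_cN_0=Z_0^\circ/\max(T,\tau_c)Z_0^\circ,\qquad N_0[\tau_c]=\min(1,T/\tau_c)Z_0^\circ/TZ_0^\circ.
\]
The operator $\min(1,T/\tau_c)$ identifies these two modules, so $e(N_0)=0$.
\end{proof}

Only finitely many degrees occur in the sums below. Suppose that $Z(j)$ holds for all $j\le q$. By \eqref{bock} and Lemma~\ref{herbrand},
\[
\sum_{j\le q}(-1)^{q-j}\ell(V_c^j)=\ell(W^{q+1}[\tau_c])+\sum_{j\le q}(-1)^{q-j}e(W^j)\ge c\sum_{j\le q}(-1)^{q-j}\hat h^j.
\]
Suppose instead that $Z(j)$ holds for all $j\ge q$. Then \eqref{rank} and Lemma~\ref{herbrand} give
\[
\sum_{j\ge q}(-1)^{j-q}\ell(V_c^j)=\ell(W^q/\tau_cW^q)+\sum_{j>q}(-1)^{j-q}e(W^j)\ge c\sum_{j\ge q}(-1)^{j-q}\hat h^j.
\]
In both cases we divide by $c$ and let $c\to0$. We use \eqref{upper} for $j=q$ and Lemma~\ref{lower} for the other terms. Finally we let $R\to\infty$ and apply Lemma~\ref{limit}.\qed

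\subsection{Geometric examples}

\begin{proof}[Proof of Corollary \ref{CR}]
Choose the analytic structure so that $M$ is analytic, and take $F=\C_M$. Then $m_0=1$ on $T_M^*X$, and the other multiplicities vanish. If $\cL_\zeta$ has $q+1$ negative eigenvalues, then $(-)$ holds near $\zeta$.

Otherwise $\cL_\zeta$ is positive on a subspace $P\subset T^{1,0}M$ of codimension less than $q$. Add to $P$ a complement of $T^{1,0}M$ in $\C TM$. For large $A_0$, the form $Q_\zeta+A_0|w^{0,1}|^2$ is positive on this sum, so $(+)$ holds near $\zeta$. By compactness the constants are uniform, and Theorem~\ref{weak} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{concave}]
It suffices to verify $Z(q)$. Refine the stratification so that Thom's condition $a_\rho$ holds along $\{\rho=0\}$ \cite{KP94}. Let $\zeta\in\Lambda^\circ$ be a unit covector at $y\in S$ with $m_d(\zeta)\ne0$ and $d\le q$. Take $\rho_S$ with $\rho_S|_S=0$ and $d\rho_S(y)=\zeta$. Let $\delta_S$ be the sum of the squares of local equations of $S$. For $A>0$, put
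\[
u=\rho_S+A\delta_S-|z-y|^2/A,\qquad f=-u.
\]
Let $K_t=\{\rho\le t\}$. For a small closed ball $B$ around $y$ and a much smaller $\delta>0$, the group
\[
H^d\big(K_t\cap B\cap\{f\le\delta\},\ K_t\cap B\cap\{f\le-\delta\}\big)
\]
has dimension $m_d(\zeta)$ when $t=0$. By continuity of cohomology, it is nonzero for small $t>0$, and these $t$ are regular values of $\rho$ on $B$. By condition $a_\rho$, the function $f$ on $K_t\cap B$ has no stratified critical points on $\partial B\cap\{|f|\le\delta\}$.

By Morse theory, a small perturbation of $f$ therefore has a critical point of index $d$ on $\{\rho=t\}\cap B$, at which $du=\mu\,d\rho$ with $\mu>0$. Since $|du|$ is close to $1$, the number $\mu$ is bounded below by a constant depending only on $\rho$. At this point $\Hess u\le\mu\Hess\rho$ on a subspace of codimension $d$ of the tangent hyperplane. Hence $dd^cu\le\mu\,dd^c\rho$ on a subspace of $T^{1,0}X$ of codimension at most $d+1$.

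So $dd^cu$ has at least $q+1-d$ eigenvalues $\le-\eps$ at this point, with $\eps$ depending only on $\rho$. Shrinking $B$, we get the same conclusion at $y$. As $A\to\infty$, the corresponding subspaces accumulate at a subspace of $T_y^{1,0}S$ on which $\cL_\zeta\le-\eps$. This is condition $(-)$.

The bounds on $H^0$ follow from Theorems~\ref{weak} and~\ref{strong}, since $m_d=0$ for $d<0$.
\end{proof}

\begin{rem}\label{sphere}
The constants in Definition~\ref{zq} must be uniform. The sphere $K=\{|z_1|^2+z_2^2=1,\ z_2\in\R\}\subset\C^2$ is totally real except at its two poles. So for $q=1$, condition $(+)$ holds almost everywhere, with $A_0$ depending on the point.

The group $H^1(K,\cO)$ is a module over the Weyl algebra, so it is either zero or infinite dimensional. If it were zero, the Koszul complex would give $z_1f_1+z_2f_2=1$ with $f_1,f_2$ holomorphic near $K$. The integral of $f_1\,dz_1$ over the circle $K\cap\{z_2=t\}$ is analytic in $t$ and vanishes near $t=1$, but it equals $2\pi i$ at $t=0$. Hence $H^1(K,\cO)$ is infinite dimensional.
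\end{rem}

\begin{thebibliography}{LMW25}

\bibitem[AG62]{AG62} A.~Andreotti and H.~Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France 90 (1962), 193--259.

\bibitem[Be05]{Be05} R.~Berman, \emph{Holomorphic Morse inequalities on manifolds with boundary}, Ann. Inst. Fourier 55 (2005), 1055--1103.

\bibitem[Bi87]{Bi87} J.-M.~Bismut, \emph{Demailly's asymptotic Morse inequalities: a heat equation proof}, J. Funct. Anal. 72 (1987), 263--278.

\bibitem[BGM]{BGM} S.~Boucksom, W.~Gubler and F.~Martin, \emph{Non-Archimedean volumes of metrized nef line bundles}, arXiv:2011.06986.

\bibitem[Co95]{Co95} S.~C.~Coutinho, \emph{A primer of algebraic $D$-modules}, Cambridge University Press, 1995.

\bibitem[De85]{De85} J.-P.~Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), 189--229.

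\bibitem[DM96]{DM96} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem[FK72]{FK72} G.~B.~Folland and J.~J.~Kohn, \emph{The Neumann problem for the Cauchy--Riemann complex}, Ann. of Math. Studies 75, 1972.

\bibitem[H\"o65]{Ho65} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem[HM12]{HM12} C.-Y.~Hsiao and G.~Marinescu, \emph{Szeg\H{o} kernel asymptotics and Morse inequalities on CR manifolds}, Math. Z. 271 (2012), 509--553.

\bibitem[HMZ26]{HMZ26} C.-Y.~Hsiao, G.~Marinescu and W.~Zhu, \emph{Semi-classical heat kernel asymptotics on complex manifolds with boundary}, arXiv:2606.18689.

\bibitem[HZ23]{HZ23} C.-Y.~Hsiao and W.~Zhu, \emph{Heat kernel asymptotics for Kohn Laplacians on CR manifolds}, arXiv:2106.09268.

\bibitem[KS85]{KS85} M.~Kashiwara and P.~Schapira, \emph{Microlocal study of sheaves}, Ast\'erisque 128, 1985.

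\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren 292, Springer, 1990.

\bibitem[KP94]{KP94} K.~Kurdyka and A.~Parusi\'nski, \emph{$w_f$-stratification of subanalytic functions and the \L ojasiewicz inequality}, C. R. Acad. Sci. Paris 318 (1994), 129--133.

\bibitem[KP06]{KP06} K.~Kurdyka and A.~Parusi\'nski, \emph{Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture}, Adv. Stud. Pure Math. 43 (2006), 137--177.

\bibitem[LL86]{LL86} J.-M.~Lasry and P.-L.~Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem[LMW25]{LMW25} B.~Liu, G.~Marinescu and H.~Wang, \emph{Nakano--Griffiths inequality, holomorphic Morse inequalities, and extension theorems for $q$-concave domains}, arXiv:2506.00879.

\bibitem[MM07]{MM07} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

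\bibitem[Sch03]{Sch03} J.~Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Birkh\"auser, 2003.

\bibitem[Ta18]{Ta18} D.~Tamarkin, \emph{Microlocal condition for non-displaceability}, in: Algebraic and analytic microlocal analysis, Springer, 2018, 99--223.

\bibitem[Za95]{Za95} G.~Zampieri, \emph{The Andreotti Grauert vanishing theorem for dihedrons of $\C^n$}, J. Math. Sci. Univ. Tokyo 2 (1995), 233--246.

\end{thebibliography}

\end{document}
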